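# Satisfiability for the Fragments of the Modal Logic of Topological Relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The modal logic whose worlds are regions and whose modalities are the RCC8 relations is the spatial counterpart of Halpern and Shoham's interval logic. Lutz and Wolter proved it undecidable in 2006. They named the search for decidable and useful variants, such as languages with fewer relations, as the main remaining challenge.

We determine, for each of the 128 sets of RCC8 modalities, whether satisfiability over arbitrary region structures is decidable in the presence of the universal modality. There are exactly three maximal decidable fragments, and the 47 fragments not contained in any of them are $\Pi^0_1$-complete. The main decidability proof uses a monotone rank like the one that Bozzelli, Molinari, Montanari, Peron, and Sala developed for the logic of sub-intervals.

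## 1. Introduction

Qualitative spatial reasoning takes regions, rather than points, as its primitive objects. Its standard vocabulary consists of the eight RCC8 relations [EF91, RCC92]. Table 1 lists the seven that differ from equality, and we write $\mathcal R$ for this set. A modal language with one operator for each relation was proposed by Cohn [Coh93] and was studied as a description logic by Wessel [Wes03].

| Relation | Name | Definition for the pair $(x,y)$ |
|---|---|---|
| dc | disconnected | not $x\,C\,y$ |
| ec | externally connected | $x\,C\,y$ and not $x\,O\,y$ |
| po | partial overlap | $x\,O\,y$, $x\not\le y$, and $y\not\le x$ |
| tpp | tangential proper part | $x<y$ and not $x\ll y$ |
| ntpp | non-tangential proper part | $x\ll y$ |
| tppi, ntppi | converses of tpp, ntpp | $y$ tpp $x$, $y$ ntpp $x$ |

*Table 1. The RCC8 relations in terms of inclusion $\le$, proper inclusion in the interior $\ll$, overlap $O$, and connection $C$.*

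Lutz and Wolter [LW06] showed that this logic is undecidable over essentially every class of region structures of interest, and they asked for decidable variants. For the interval logic HS [HS91], the analogous question led to a systematic classification of fragments by their modalities (see [BDG+14]). To our knowledge, no such classification was available for regions.

In this paper we give one. For $X\subseteq\mathcal R$, let $\mathsf L(X)$ be the language with a modality for each relation in $X$ and with the universal modality. The latter is definable in the full language and serves to state background theories. Table 2 summarizes the outcome. In particular, the two directions of tangential inclusion behave differently: po and tpp already give undecidability, whereas po and tppi remain decidable together with three more relations.

| $X$ | Satisfiability for $\mathsf L(X)$ |
|---|---|
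| $X_1=\{\mathrm{ec},\mathrm{po},\mathrm{tppi},\mathrm{ntpp},\mathrm{ntppi}\}$ | decidable |
| $X_2=\mathcal R\setminus\{\mathrm{po}\}$ | EXPTIME-complete |
| $X_3=\{\mathrm{dc},\mathrm{po}\}$ | EXPTIME-complete |
| any set contained in none of $X_1,X_2,X_3$ | $\Pi^0_1$-complete |

*Table 2. The three maximal decidable fragments and the undecidable ones.*

The hardest case is $X_1$, where a formula can force overlapping regions to be nested. We borrow the use of a rank from the treatment of the sub-interval logic D under homogeneity in [BMM+22]. There, requests vary monotonically along a row of nested intervals, and a rank bounds the number of changes still to come. The stretches without change are contracted by an equivalence of finite index, and a model is generated one row at a time.

We define a similar rank on the regions that contain a given region. Since homogeneity is not assumed, a stable stretch may carry several atoms, and we contract it to a cluster. Moreover, the contracted rows still have unbounded length. They evolve like a stack, so Rabin's theorem takes the place of reachability in a finite graph.

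**Related work.** Decidability was known for very coarse sets of relations [Wes03] and for logics with a single inclusion modality [SS05]. It also holds when RCC8 is used as a concrete domain [LM07], where formulas cannot quantify over all regions in a given spatial relation.

Several of our tools are borrowed. The choice of final regions in Section 3.1 follows the selection of maximal points in transitive frames, due to Fine and Zakharyaschev [Fin85, CZ97]. Reading stack contents as tree nodes goes back to Muller and Schupp [MS85]. Section 4 uses the standard treatment of regular role inclusions (see [DN05]). Penczek's logic of causality and conflict [Pen88] is an earlier relative of $\mathsf L(X_2)$. The use of tpp as a successor relation on a chain comes from [LW06].

**Organization of the paper.** Section 2 introduces the logic and labelled structures. Section 3 proves the decidability of $\mathsf L(X_1)$, and Section 4 deals with $\mathsf L(X_2)$ and $\mathsf L(X_3)$. Section 5 shows that the remaining fragments are undecidable. The conclusions list some questions that stay open.

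## 2. The modal logic of the RCC8 relations

**Definition 2.1.** A *region structure* is a non-empty set with binary relations $\le,\ll,O,C$ such that:

- **(R1)** $\le$ is a partial order, $\ll$ is contained in $<$, and $x'\le x\ll y\le y'$ implies $x'\ll y'$;
- **(R2)** $O$ and $C$ are reflexive and symmetric, $O\subseteq C$, and for $Q\in\{O,C\}$, $x\,Q\,y\le z$ implies $x\,Q\,z$;
- **(R3)** $x\,C\,y\ll z$ implies $x\,O\,z$.

We write ${\uparrow}x=\{y: x\le y\}$. An *up-set* is a set that includes ${\uparrow}x$ whenever it contains $x$. By (R2), regions with a common lower bound overlap. Two distinct regions stand in exactly one relation of Table 1.

These are the *general region structures* of [LW06], which are defined there by the RCC8 composition table. Indeed, each entry of the table follows directly from (R1)–(R3). Conversely, (R1)–(R3) hold for non-empty regular closed sets, and every general region structure is isomorphic to a family of such sets [LW06, Section 2]. The same representation theorem realizes every countable structure in $\mathbb R^n$, for each $n\geq1$. By the Löwenheim–Skolem theorem, our results therefore also hold over families of regular closed subsets of $\mathbb R^n$.

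The formulas of $\mathsf L(X)$ are given by
$$\varphi::=p\mid\neg\varphi\mid\varphi\vee\varphi\mid\langle u\rangle\varphi\mid\langle r\rangle\varphi\qquad(r\in X).$$
A model is a region structure with an arbitrary set of regions for each proposition letter $p$. The formula $\langle r\rangle\psi$ holds at $x$ if $\psi$ holds at some $y$ with $x\,r\,y$. The formula $\langle u\rangle\psi$ holds if $\psi$ holds somewhere. Boxes are the duals of diamonds.

**Example 2.2.** The following statements, modelled on examples of [LW06], belong to $\mathsf L(X_1)$:
$$[u]\big(\mathit{country}\to[\mathrm{po}]\neg\mathit{country}\wedge[\mathrm{tppi}]\neg\mathit{country}\wedge[\mathrm{ntppi}]\neg\mathit{country}\big),$$
$$[u]\big(\mathit{riverport}\to\langle\mathrm{ntpp}\rangle\mathit{country}\wedge\langle\mathrm{tppi}\rangle(\mathit{harbour}\wedge\langle\mathrm{ec}\rangle\mathit{river})\big).$$

### 2.1. Closure, atoms, and spatial requests

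Fix a formula $\varphi$. Let $\mathrm{CL}(\varphi)$ consist of its subformulas and their negations, with double negations removed. An *atom* is a maximal Boolean-consistent subset of $\mathrm{CL}(\varphi)$. Its *requests* are its members of the form $\langle r\rangle\psi$ with $r\in\mathcal R$.

**Definition 2.3.** A pair of atoms $(A,A')$ *allows* $r\in\mathcal R$ if:

- $\psi\in A'$ implies $\langle r\rangle\psi\in A$, for all $\langle r\rangle\psi\in\mathrm{CL}(\varphi)$;
- $\psi\in A$ implies $\langle r^{-1}\rangle\psi\in A'$, for all $\langle r^{-1}\rangle\psi\in\mathrm{CL}(\varphi)$.

A *labelled structure* is a region structure with an atom $\lambda(x)$ for each region $x$. It is *consistent* if $x\,r\,y$ implies that $(\lambda(x),\lambda(y))$ allows $r$. It is *fulfilling* if every request $\langle r\rangle\psi\in\lambda(x)$ has a *witness*, that is, a region $y$ with $x\,r\,y$ and $\psi\in\lambda(y)$. It *features* $\psi$ if some label contains $\psi$.

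Let $\Theta$ be a set of $\langle u\rangle$-formulas from $\mathrm{CL}(\varphi)$. Let $\mathcal A_\Theta$ be the set of atoms whose $\langle u\rangle$-formulas are exactly those of $\Theta$ and which contain no $\psi$ with $\langle u\rangle\psi\in\mathrm{CL}(\varphi)\setminus\Theta$. A *$\Theta$-structure* is a consistent and fulfilling structure with labels in $\mathcal A_\Theta$.

**Proposition 2.4.** *The formula $\varphi$ is satisfiable if and only if, for some $\Theta$, there is a $\Theta$-structure that features $\varphi$ and every $\psi$ with $\langle u\rangle\psi\in\Theta$.*

*Proof.* Given a model, label each region with the formulas of $\mathrm{CL}(\varphi)$ that hold there. Conversely, in a structure as in the statement, induction on $\psi$ shows that $\psi\in\lambda(x)$ if and only if $\psi$ holds at $x$. For $\langle r\rangle$-formulas, fulfilment gives one direction and consistency the other. For $\langle u\rangle$-formulas, use the featured formulas and the definition of $\mathcal A_\Theta$. ∎

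If dc does not occur in $\varphi$, then all pairs of atoms allow it. A disjoint union of $\Theta$-structures, with dc between different components, is then a $\Theta$-structure. The same holds with po in place of dc. For $X_1$ and $X_2$ it is thus enough to decide whether a single given formula is featured by some $\Theta$-structure.

### 2.2. Gluing along up-sets

**Lemma 2.5.** *Let $K_1,K_2$ be region structures whose intersection is an up-set of both and carries the same relations in both. Their union is a region structure in which $K_1$ and $K_2$ are up-sets and induced substructures. Pairs that lie in no common $K_i$ are in relation dc.*

*Proof.* Suppose that $x\in K_1$ and that $x\le y$ holds in $K_2$. Then $x$ is in the intersection, hence so is $y$. Thus $K_1$ is an up-set of the union, and likewise $K_2$. In each implication of (R1)–(R3), including transitivity and antisymmetry, the first premise puts two regions in a common $K_i$. Any other region involved lies above one of these two. The whole instance therefore lies in $K_i$, where it holds. ∎

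## 3. Satisfiability of $\mathsf L(X_1)$ over region structures

In this section we fix $\varphi\in\mathsf L(X_1)$ and $\Theta$, and we write $\mathcal A$ for $\mathcal A_\Theta$.

We will build models so that ${\uparrow}x$ is complete as soon as $x$ is created. Witnesses for the other requests of $x$ are later glued to ${\uparrow}x$. They are disconnected from the rest of the model, which $\varphi$ cannot detect. The task is thus to describe enough sets ${\uparrow}x$ by finite words. This is possible because the only upward requests concern ntpp, and a witness for such a request can be replaced by any larger region with the same atom.

### 3.1. The contraction method

Let $M$ be a $\Theta$-structure. The *rank* of a region $x$ is the number of atoms that occur in ${\uparrow}x$. It cannot increase as $x$ grows.

We define *final* regions and their *types* $f(x)$ by induction on the rank. The *profile* $\mathrm{pr}(x)$ of a region $x$ of rank $k$ consists of four sets:

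- the atoms of the regions $v>x$ of rank $k$;
- the atoms of the regions $v\gg x$ of rank $k$;
- the types of the final regions $v>x$ of rank less than $k$;
- the types of the final regions $v\gg x$ of rank less than $k$.

The region $x$ is *final* if every $v>x$ of rank $k$ has the same profile as $x$. In that case we put $f(x)=(k,\lambda(x),\mathrm{pr}(x))$.

Let $n_k$ be the number of types of rank at most $k$. Then $n_0=0$ and $n_k\le n_{k-1}+|\mathcal A|\cdot4^{|\mathcal A|+n_{k-1}}$. Ranks are at most $|\mathcal A|$, so the number of types is bounded by a number $\nu$ computable from $\varphi$.

For every region $x$, put
$$F(x)=\{f(v): v\text{ final},\ x<v\},\qquad N(x)=\{f(v): v\text{ final},\ x\ll v\}.$$

**Lemma 3.1.**

1. *If $x$ is final, then $\lambda(x)$, $F(x)$, and $N(x)$ depend only on $f(x)$.*
2. *For every region $y$ there is a final $x\ge y$ with $\lambda(x)=\lambda(y)$.*

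*Proof.* (1) Let $x$ have rank $k$. Every $v>x$ of rank $k$ is final and has type $(k,\lambda(v),\mathrm{pr}(x))$. Hence $F(x)$ and $N(x)$ can be read off from $k$ and $\mathrm{pr}(x)$.

(2) Within one rank, profiles decrease componentwise as regions grow. Among the regions $x\ge y$ with atom $\lambda(y)$, choose one of least rank $k$ and, subject to this, with a minimal profile. Let $v>x$ have rank $k$. Then ${\uparrow}v$ and ${\uparrow}x$ carry the same atoms, so some $x'\ge v$ has atom $\lambda(y)$. The rank of $x'$ is $k$ by the choice of $k$. Thus $\mathrm{pr}(x')\subseteq\mathrm{pr}(v)\subseteq\mathrm{pr}(x)$, and minimality gives equality. ∎

### 3.2. Rows and their cones

We now describe a finite chain of regions, together with the types above it, without reference to $M$.

A *type system* is a finite set $\mathbb F$ with an atom $\lambda(t)\in\mathcal A$ and sets $F(t),N(t)\subseteq\mathbb F$ for each $t\in\mathbb F$, such that $s\in F(t)$ implies $F(s)\subseteq F(t)$. By Lemma 3.1(1), the types of a $\Theta$-structure form a type system.

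**Definition 3.2.** A *letter* $d$ over $\mathbb F$ consists of an atom $\lambda(d)\in\mathcal A$, four sets $F(d),N(d),B(d),P(d)\subseteq\mathbb F$, and a flag in $\{0,1\}$, such that:

- **(L1)** if $t\in F(d)$, then $F(t)\subseteq F(d)$;
- **(L2)** if $t\in B(d)$, then $t\notin F(d)$ and $F(d)\subseteq F(t)$;
- **(L3)** if $F(t)\cap B(d)\ne\emptyset$, then $t\in B(d)$;
- **(L4)** $P(d)\subseteq B(d)$.

A *row* is a non-empty word $w=d_0\cdots d_m$ with $F(d_0)\supseteq\dots\supseteq F(d_m)$.

A letter stands for a region of the chain. The set $B(d)$ lists the types that must be placed below this region, and $P(d)$ records a type whose role is played by the region itself. Flag 1 says that the region is non-tangentially contained in the next one. From (L2) we get, in every row,
$$t\in F(d_i)\cap B(d_k)\ \text{ implies }\ i<k.\tag{1}$$

The *sites* of $w$ are its positions $0,\dots,m$ and the types in $F(d_0)$ that belong to no $P(d_j)$. A position $j$ inherits $\lambda,F,N,P$ and the flag from $d_j$. We define a relation $\prec$ on sites:

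- for positions, $i\prec j$ if $i<j$;
- for any site $a$ and a type $t$, $a\prec t$ if $t\in F(a)$;
- for a type $t$ and a position $j$, $t\prec j$ if $t\in B(d_i)$ for some $i\le j$.

This relation is transitive. Chains $i\prec t\prec j$ are handled by (1), chains $s\prec t\prec j$ by (L3), and chains $t\prec j\prec s$ by (L2) and the monotonicity of rows. The other cases are immediate from (L1) and the definitions. We write $\preceq$ for the reflexive closure of $\prec$.

A *cluster* is a maximal non-empty set of sites on which $\prec$ holds for all pairs. Clusters contain only types.

A pair $a\prec b$ is a *seed* if one of the following holds:

- $(\lambda(a),\lambda(b))$ does not allow tpp;
- $b$ is a type in $N(a)$, or $b$ is a position with $P(b)\cap N(a)\neq\emptyset$;
- $a$ and $b$ are consecutive positions and $a$ has flag 1.

A pair $(a,b)$ is *deep* if $a\preceq c\prec e\preceq b$ for some seed $(c,e)$.

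**Definition 3.3.** The *cone* $S(w)$ of a row $w$ is the following labelled structure.

- Each site outside the clusters contributes one element.
- Each cluster contributes a copy of $\mathbb Q$, partitioned into dense sets, one for each of its sites. The partition depends only on the cluster.
- An element has the atom of its site.
- Within a copy of $\mathbb Q$, the order is the usual one. For other pairs, $\alpha<\beta$ holds if their sites are related by $\prec$.
- $\alpha\ll\beta$ holds if $\alpha<\beta$ and their sites form a deep pair.
- $O$ and $C$ hold for all pairs.

A cone is a countable region structure. Its least element, at position 0, is its *root*.

For a type $t$ that is a site of $w$, let $w_t$ be the possibly empty suffix of $w$ formed by the positions $j$ with $t\prec j$. A letter *matches* $t$ if it has flag 0 and the same $\lambda,F,N$ as $t$.

**Lemma 3.4.** *Let $\alpha\in S(w)$. If the site of $\alpha$ is a position $i$, then ${\uparrow}\alpha\cong S(d_i\cdots d_m)$. If it is a type $t$, then ${\uparrow}\alpha\cong S(d\,w_t)$ for every letter $d$ that matches $t$.*

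*Proof.* By (1) and (L4), a type in $F(d_i)$ belongs to no $B(d_k)$ or $P(d_k)$ with $k\le i$. Deleting the first $i$ letters therefore changes neither the sites above $i$, nor their order, nor their seeds. This proves the first claim.

For the second, $d\,w_t$ is a row by (L2). Let $s\in F(t)$. Then $s\notin B(d)$. If $s\in B(d_k)$, and in particular if $s\in P(d_k)$, then $t\in B(d_k)$ by (L3), so $k$ is a position of $w_t$. Hence the sites of $d\,w_t$ other than its first position are exactly the sites $b$ of $w$ with $t\prec b$, with the same order and seeds. The first position forms the same seeds with them as $t$ does.

This gives the isomorphism if $t$ is in no cluster. Otherwise, consider the part of the copy of $\mathbb Q$ strictly above $\alpha$. It is a countable dense order without endpoints in which every site of the cluster is dense. By the back-and-forth argument, it is isomorphic to the whole copy. ∎

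### 3.3. From closed sets of rows to models

The row of a witness is obtained by removing some initial letters from the current row and prefixing a new one.

**Definition 3.5.** Let $w$ and $w'=d\sigma$ be rows, where $\sigma$ is a suffix of $w$, possibly empty or equal to $w$. Let $U$ consist of the positions of $\sigma$ and of some types that are sites of both rows. Let $\Omega$ be a set of pairs $(a,b)$ of sites outside $U$, with $a$ from $w$ and $b$ from $w'$. The pair $(U,\Omega)$ is a *link* from $w$ to $w'$ if the following hold.

1. $U$ is upward closed under $\prec$ in both rows, and $\prec$ is the same on $U$ in both.
2. Take disjoint copies of $S(w)$ and $S(w')$ and identify their elements over $U$. Let $\le$ and $\ll$ be the unions of the relations of the two cones, and let $C$ hold for all pairs. Let two elements overlap if they lie in a common cone or their sites form a pair of $\Omega$. The result $K$ is a consistent labelled structure.

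The link *has relation* $r$ if, in $K$, the root of $S(w)$ is in relation $r$ to the root of $S(w')$.

Condition 1 ensures that both rows have the same clusters and deep pairs in $U$. By Lemma 2.5, it also implies that $K$ satisfies (R1) and that both cones are up-sets of $K$.

**Definition 3.6.** A set $G$ of rows is *closed* if every $w=d_0\cdots d_m\in G$ satisfies the following conditions.

- **(C1)** $S(w)$ is consistent and contains witnesses for the ntpp-requests of its root.
- **(C2)** All non-empty suffixes of $w$ are in $G$. For each type $t$ that is a site of $w$, we have $d\,w_t\in G$ for some $d$ that matches $t$.
- **(C3)** For each request $\langle r\rangle\chi\in\lambda(d_0)$ with $r\ne\mathrm{ntpp}$, there is a link with relation $r$ from $w$ to a row of $G$ whose first atom contains $\chi$.

**Lemma 3.7.** *If a closed set $G$ has a row whose first atom contains $\psi$, then some $\Theta$-structure features $\psi$.*

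*Proof.* We build an increasing chain of countable consistent structures $M_0,M_1,\dots$ in which every set ${\uparrow}x$ is isomorphic to the cone of a row of $G$. Let $M_0$ be the cone of the given row. It has the required properties by (C1), (C2), and Lemma 3.4.

Consider $x\in M_n$ and a request $\langle r\rangle\chi$ of $x$ with $r\ne\mathrm{ntpp}$. Identify ${\uparrow}x$ with a cone $S(w)$, where $w\in G$. Take the structure $K$ of a link from $w$ to some $w'$ given by (C3), with the elements of $K\setminus S(w)$ chosen fresh. Let $M_{n+1}$ be the union of $M_n$ and $K$.

By Lemma 2.5, $M_{n+1}$ is a region structure. It is consistent because every pair of atoms allows dc, and it contains a witness for the request. The sets ${\uparrow}y$ of old elements are unchanged. Those of new elements lie in $S(w')$, so they are isomorphic to cones of rows of $G$ by Lemma 3.4 and (C2).

We schedule the steps so that every such request is eventually treated. The union of the chain is a consistent labelled structure. It is fulfilling, because (C1) takes care of the ntpp-requests. ∎

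### 3.4. From models to closed sets of rows

Let $M$ be a $\Theta$-structure, with the type system of Section 3.1. For a region $x$, let $B(x)$ be the set of types $t$ such that:

- $t\notin F(x)$ and $F(x)\subseteq F(t)$;
- every final region of type $t$ that overlaps $x$ is $\le x$.

Put $P(x)=\{f(x)\}$ if $x$ is final and $f(x)\in B(x)$, and $P(x)=\emptyset$ otherwise.

With either flag, $\lambda(x),F(x),N(x),B(x),P(x)$ form a letter. Only (L3) needs an argument. Let $s\in F(t)\cap B(x)$. Then $F(x)\subseteq F(s)\subseteq F(t)$. Also $t\notin F(x)$, since otherwise $s\in F(x)$. Finally, a final region of type $t$ that overlaps $x$ lies below a final region of type $s$. The latter overlaps $x$ and is therefore $\le x$.

We will also use the following fact:
$$\text{if } t\in P(x),\text{ then } x\text{ is the only final region of type }t\text{ that overlaps }x.\tag{2}$$
Indeed, any such region $v$ satisfies $v\le x$, and $v<x$ would give $t\in F(v)=F(x)$.

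A chain $x_0<\dots<x_m$ of $M$ *realizes* the row $d_0\cdots d_m$ if each $d_j$ is a letter of $x_j$, with flag 1 only if $j<m$ and $x_j\ll x_{j+1}$. The *representative* of position $j$ is $x_j$. The *representatives* of a site that is a type $t$ are the final regions $v>x_0$ of type $t$. Every site has a representative, and representatives have the same $\lambda,F,N$ as their sites. All representatives lie in ${\uparrow}x_0$, so they overlap pairwise.

**Lemma 3.8.** *In a realized row, let $a\prec b$ and let $a'$ represent $a$. Then $a'<b'$ for some representative $b'$ of $b$. If $(a,b)$ is deep, then $b'$ can be chosen with $a'\ll b'$.*

*Proof.* The first claim is clear if both sites are positions. If $b$ is a type, it follows from $b\in F(a)=F(a')$. In the remaining case, $a$ is a type, $b$ is a position $j$, and $a\in B(x_i)$ for some $i\le j$. Then $a'\le x_i\le x_j$. The equality $a'=x_i$ would put $a$ in $P(x_i)$, which is impossible for a site.

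For the second claim, (R1) and the first claim reduce the problem to seeds. If the atoms do not allow tpp, then $a'<b'$ implies $a'\ll b'$ by consistency. If $b$ is a type in $N(a)=N(a')$, we use the definition of $N$. If $b$ is a position $j$ and $t\in P(x_j)\cap N(a')$, then some final $v\gg a'$ has type $t$, and $v=x_j$ by (2). Flags are covered by the definition of realization. ∎

**Lemma 3.9.** *The set of rows realized in $M$ is closed.*

*Proof.* Let $x_0<\dots<x_m$ realize $w$.

*Condition (C1).* A pair of $S(w)$ in relation tpp does not come from a seed, so its atoms allow tpp. The atoms of a pair in relation ntpp allow ntpp by Lemma 3.8.

Now take a pair in relation po. Its sites are distinct and unrelated by $\prec$, so they are not both positions. Suppose that their atoms do not allow po.

- If both sites are types, their representatives are distinct and overlap. By the consistency of $M$ they are comparable, which relates the sites by $\prec$.
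- If the sites are a type $t$ and a position $j$, then $t\notin F(x_j)$. Every final region of type $t$ that overlaps $x_j$ is comparable with $x_j$ and is not strictly above it, so it is $\le x_j$. For a representative of $t$, this gives $F(x_j)\subseteq F(t)$. Hence $t\in B(x_j)$ and $t\prec j$.

Both cases are contradictory, so $S(w)$ is consistent.

By Lemma 3.1(2), each ntpp-request of $x_0$ has a final witness. Its type $t$ is in $N(x_0)\subseteq F(x_0)$. Either $t$ is a site, or $t\in P(x_j)$ for some $j>0$. Accordingly $(0,t)$ or $(0,j)$ is a seed, and it provides a witness in $S(w)$.

*Condition (C2).* Suffixes of $w$ are realized by suffixes of the chain. If $v$ represents a type $t$, then Lemma 3.8 gives $v<x_j$ for all positions $j$ of $w_t$. Hence $d\,w_t$ is realized, where $d$ is the letter of $v$ with flag 0.

*Condition (C3).* Let $y$ be a witness in $M$ for the request $\langle r\rangle\chi$ of $x_0$. Let $\sigma$ be the suffix of $w$ formed by the positions $j$ with $y<x_j$. Let $d$ be the letter of $y$, with flag 1 exactly when $r=\mathrm{ntppi}$. Then $w'=d\sigma$ is realized.

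Suppose first that $r$ is tppi or ntppi, so that $\sigma=w$. Let $U$ consist of all sites of $w$, and let $\Omega=\emptyset$. By the proof of Lemma 3.4 and by (C1) for $w'$, this is a link with $K=S(w')$. If $r=\mathrm{ntppi}$, the flag makes the first two positions of $w'$ a deep pair. If $r=\mathrm{tppi}$, they are not a deep pair, by Lemma 3.8. So the link has relation $r$.

Suppose now that $r$ is ec or po. Put $Y={\uparrow}x_0\cap{\uparrow}y$. This up-set contains neither $x_0$ nor $y$.

Let $t$ be the type of a final region $v\in Y$. Then $t\in F(x_0)\cap F(y)$, and so $t\notin P(y)$. If $t\in P(x_j)$, then $v=x_j$ by (2), and $j$ is a position of $\sigma$. Thus $t$ is a site of $w$ if and only if it is a site of $w'$.

It follows that both rows have the same sites with a representative in $Y$. Let $U$ be the set of these sites. Its positions are those of $\sigma$, and it is upward closed in both rows by Lemma 3.8. Only the third clause in the definition of $\prec$ depends on the row. If a type $t\in U$ belongs to the set $B$ of a position of either row, then that position is above $t$ and so lies in $\sigma$. Hence $\prec$ is the same on $U$ in both rows.

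Let $\Omega$ consist of the pairs $(a,b)$ of sites outside $U$ such that some representative of $a$ for $w$ overlaps some representative of $b$ for $w'$. Call two elements of $K$ a *cross pair* if they lie in no common cone. Both cones are consistent region structures, so only cross pairs need to be checked.

- *Axiom (R2).* Start from an overlapping cross pair and move one element upwards. Either it enters the common part, or Lemma 3.8 supplies overlapping representatives for the new pair.
- *Axiom (R3).* Let $\beta\ll\gamma$, and let $(\alpha,\gamma)$ be a cross pair. Then $\beta$ lies in the cone of $\gamma$, and their sites have representatives $b'\ll c'$. Let $a'$ represent the site of $\alpha$. Since $x_0\,C\,y$, we have $a'\,C\,b'$. Hence $a'\,O\,c'$, and $\alpha$ overlaps $\gamma$.
- *Consistency.* Let $a'\ge x_0$ and $b'\ge y$ represent the sites of a cross pair, chosen to overlap if the pair does. They are connected. They are incomparable, because otherwise the larger one would lie in $Y$ and its site in $U$. So $(a',b')$ stands in the same relation, ec or po, as the cross pair, and the atoms allow this relation.

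Thus $(U,\Omega)$ is a link. The roots form a cross pair whose only representatives are $x_0$ and $y$, so the link has relation $r$. ∎

### 3.5. A satisfiability checking procedure

Fix a type system, and let $\Gamma$ be its finite set of letters. We view $\Gamma^*$ as a tree in which the children of $\sigma$ are the words $d\sigma$. By Rabin's theorem [Rab69], the monadic second-order (MSO) theory of this tree is decidable, uniformly in $\Gamma$.

**Lemma 3.10.** *One can construct an MSO formula stating that a set $G\subseteq\Gamma^*$ is a closed set of rows.*

*Proof.* The positions of a row $w$ correspond to its non-empty suffixes, which are nodes on the path to $w$. The other sites range over the fixed finite set $\mathbb F$. Hence being a row, being a site, $\prec$, deep pairs, and $w_t$ are first-order definable from $w$, the ancestor relation, and the first letters of nodes.

A link from $w$ is given by a suffix $\sigma$, a letter, a subset of $\mathbb F$, and $\Omega$. At most $|\mathbb F|+1$ sites of $w'$ lie outside $U$. So $\Omega$ is described by at most $|\mathbb F|+1$ sets of positions and a bounded amount of further information.

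The conditions on $S(w)$ and $K$ are Boolean combinations of universal statements about at most four elements. The relations between distinct elements depend only on their sites and on their order within a copy of $\mathbb Q$. By density, every such order occurs. These conditions therefore translate into first-order statements about sites. ∎

**Theorem 3.11.** *Satisfiability for $\mathsf L(X_1)$ is decidable.*

*Proof.* By Section 2.1, it suffices to decide whether a given $\psi$ is featured by a $\Theta$-structure. A single region realizes a row of length one. Hence, by Lemmas 3.7 and 3.9, $\psi$ is featured if and only if some type system with at most $\nu$ types admits a closed set with a row whose first atom contains $\psi$. Up to renaming there are finitely many such type systems. For each of them, the question is decidable by Lemma 3.10 and Rabin's theorem. ∎

## 4. Satisfiability of $\mathsf L(X_2)$ and $\mathsf L(X_3)$

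Without po, formulas cannot force two regions to be comparable, and the relations of a model can be generated along a tree of witnesses. We describe this in propositional dynamic logic with converse (CPDL). Satisfiability of a CPDL formula under finitely many global assumptions is in EXPTIME [Var85].

Fix $\varphi\in\mathsf L(X_2)$ and $\Theta$. We use atomic programs $\mathsf t,\mathsf n,\mathsf e,\mathsf d$ for tpp, ntpp, ec, dc, and a proposition letter $p_\chi$ for each $\chi\in\mathrm{CL}(\varphi)$. For a program $\pi$ and a relation $r$, let
$$\mathrm{bad}_r(\pi)=\bigcup_{\langle r\rangle\chi\in\mathrm{CL}(\varphi)}(\neg p_{\langle r\rangle\chi}?;\pi;p_\chi?)\ \cup\bigcup_{\langle r^{-1}\rangle\chi\in\mathrm{CL}(\varphi)}(p_\chi?;\pi;\neg p_{\langle r^{-1}\rangle\chi}?).$$
This program relates the pairs of $\pi$ whose atoms do not allow $r$. Put $\mathit{up}=\mathsf t\cup\mathsf n$ and $\mathit{down}=\mathit{up}^-$, and define
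$$\begin{aligned}
\mathit{In}&=\mathit{up}^*;(\mathsf n\cup\mathrm{bad}_{\mathrm{tpp}}(\mathit{up}^+));\mathit{up}^*,\\
\mathit{Dr}&=\mathit{up}^*;(\mathsf e\cup\mathsf e^-\cup\mathsf d\cup\mathsf d^-);\mathit{down}^*,\\
\mathit{Dc}&=\mathit{up}^*;\big(\mathsf d\cup\mathsf d^-\cup(\mathit{In};\mathit{Dr})\cup(\mathit{Dr};\mathit{In}^-)\cup\mathrm{bad}_{\mathrm{ec}}(\mathit{Dr})\big);\mathit{down}^*.
\end{aligned}$$

Let $\Delta$ consist of the following global assumptions, which have polynomial size:

- the letters true at a state describe an atom of $\mathcal A_\Theta$;
- each request has a witness along the corresponding program $\mathsf t,\mathsf t^-,\mathsf n,\mathsf n^-,\mathsf e$, or $\mathsf d$;
- the programs $\mathrm{bad}_{\mathrm{tpp}}(\mathsf t)$, $\mathrm{bad}_{\mathrm{ec}}(\mathsf e)$, $\mathrm{bad}_{\mathrm{ntpp}}(\mathit{In})$, and $\mathrm{bad}_{\mathrm{dc}}(\mathit{Dc})$ are empty.

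**Lemma 4.1.** *Some $\Theta$-structure features $\psi$ if and only if $p_\psi$ is satisfiable under $\Delta$.*

*Proof.* ($\Rightarrow$) Interpret the atomic programs by their relations. By consistency and (R1)–(R3), $\mathit{In}$ is contained in $\ll$, $\mathit{Dr}$ is disjoint from $O$, and $\mathit{Dc}$ is contained in dc. Hence $\Delta$ holds.

($\Leftarrow$) Unravel the model from a state satisfying $p_\psi$. Each node gets one child per request, joined to it by a single directed edge that carries one atomic program. The resulting tree maps to the model preserving labels and edges, so the four programs remain empty.

On the tree, let $\le$ be $\mathit{up}^*$ and let $\ll$ be $\mathit{In}$. Let $O$ and $C$ be the complements of $\mathit{Dr}$ and $\mathit{Dc}$. Axiom (R1) holds because an oriented tree has no directed cycle. The relations $\mathit{Dc}\subseteq\mathit{Dr}$ are symmetric and downward closed. They are irreflexive, since a closed walk in a tree uses each edge an even number of times. This gives (R2). The inclusion $\mathit{In};\mathit{Dr}\subseteq\mathit{Dc}$ gives (R3).

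Pairs in relation tpp or ec are allowed by the definitions of $\mathit{In}$ and $\mathit{Dc}$. Pairs in relation ntpp or dc are allowed by $\Delta$, and po is always allowed. So the structure is consistent.

It remains to check that the edges have the intended relations. This is clear for $\mathsf n$ and $\mathsf d$. A $\mathsf t$-edge is the only upward walk between its ends and its atoms allow tpp, so it is not in $\mathit{In}$. An $\mathsf e$-edge is the only walk of the shape $\mathit{Dr}$ between its ends and its atoms allow ec, so it is not in $\mathit{Dc}$. Hence the structure is fulfilling. ∎

**Theorem 4.2.** *Satisfiability for $\mathsf L(X_2)$ and for $\mathsf L(X_3)$ is EXPTIME-complete.*

*Proof.* For $X_2$, try all sets $\Theta$ and apply Section 2.1 and Lemma 4.1.

For $X_3$, fix $\Theta$ and start from $\mathcal A_\Theta$. Repeatedly delete an atom $A$ that has a request $\langle r\rangle\chi$ for which no remaining $A'$ contains $\chi$ with $(A,A')$ allowing $r$. Every atom that occurs in a $\Theta$-structure survives. Conversely, unravel the surviving atoms, if there are any, into a forest of witnesses with edges po and dc. Put all other pairs of distinct nodes in relation ec. The order is trivial, so (R1)–(R3) hold. This $\Theta$-structure contains all surviving atoms, and so the condition of Proposition 2.4 can be tested in exponential time.

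For the lower bound, every irreflexive symmetric relation is the relation dc of a region structure: take po for all other pairs of distinct elements. Modal satisfiability under global assumptions over symmetric frames is EXPTIME-hard [CL94], and unravelling makes such frames irreflexive. ∎

## 5. Undecidability of the remaining fragments

**Theorem 5.1.** *Satisfiability is $\Pi^0_1$-hard for $\mathsf L(\{\mathrm{po},\mathrm{tpp}\})$, and for $\mathsf L(\{\mathrm{po},\mathrm{dc},r\})$ for every $r\in\mathcal R\setminus\{\mathrm{po},\mathrm{dc}\}$.*

Suppose that $X$ is contained in none of $X_1,X_2,X_3$. Then it contains po, it contains tpp or dc, and it differs from $\{\mathrm{po},\mathrm{dc}\}$. So it includes one of the sets of Theorem 5.1. Satisfiability is always in $\Pi^0_1$, because region structures are finitely axiomatized in first-order logic. With Theorems 3.11 and 4.2, we obtain the classification.

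**Corollary 5.2.** *Satisfiability for $\mathsf L(X)$ is decidable if $X$ is contained in $X_1$, $X_2$, or $X_3$, and it is $\Pi^0_1$-complete otherwise. There are 81 sets of the first kind and 47 of the second.*

We prove Theorem 5.1 by reduction from the non-halting problem for deterministic two-counter machines started with empty counters. This problem is $\Pi^0_1$-complete [Min67].

Both reductions use a letter for each state and, for each counter $k\in\{1,2\}$, letters $c^k_i$ for its value modulo a fixed number and a formula $Z^k$ for the zero test. Write $(q,i,j)$ for $q\wedge c^1_i\wedge c^2_j$. The machine is described by $\langle u\rangle((q_0,0,0)\wedge Z^1\wedge Z^2)$, by $[u]\neg q_{\mathrm{halt}}$, and by the following formulas under $[u]$, for all residues $i,j$:

- if $q$ increments counter 1 and goes to $q'$:
$$(q,i,j)\to\langle\mathrm{po}\rangle((q',i+1,j)\wedge\neg Z^1);$$
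- if $q$ goes to $q'$ when counter 1 is zero, and otherwise decrements it and goes to $q''$:
$$(q,i,j)\wedge Z^1\to\langle\mathrm{po}\rangle(q',i,j),\qquad(q,i,j)\wedge\neg Z^1\to\langle\mathrm{po}\rangle(q'',i-1,j).$$

Counter 2 is treated symmetrically. We add axioms for each counter, over separate letters, and omit the superscript $k$. In any model of the resulting formula, we fix a region $y_0$ that satisfies the initial condition. We then define when a region satisfying $c_n$ *stores* $n\in\mathbb N$, in such a way that:

- **(S0)** $y_0$ stores 0;
- **(S1)** a region that stores $n$ satisfies $Z$ if and only if $n=0$;
- **(S2)** if $y$ stores $n$, $y$ po $y'$, and $y'$ satisfies $c_{n'}$ with $n'\ge0$ and $|n-n'|\le1$, then $y'$ stores $n'$, provided that $y'$ satisfies $\neg Z$ when $n'=n+1$.

By induction, every configuration of the run is then represented by a region, so the machine does not halt. For the converse, we build a model from an infinite run. It has a region $y_s$ for each time $s$, labelled with the state and with the residues of the counter values $n^1_s,n^2_s$.

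### 5.1. Undecidability with po and tpp

Indices are taken modulo 3. We use a letter $z$ and mutually exclusive *colours* $a_0,a_1,a_2$, with disjunction $a$. Put $Z=\langle\mathrm{tpp}\rangle(a\wedge z)$. The axioms, under $[u]$, are:

- **(T1)** $a\to[\mathrm{po}]\neg a$;
- **(T2)** $a_i\to\langle\mathrm{tpp}\rangle a\wedge[\mathrm{tpp}](a\to a_{i-1})$;
- **(T3)** $c_i\to\langle\mathrm{tpp}\rangle a\wedge[\mathrm{tpp}](a\to a_i)\wedge[\mathrm{po}](a\to a_{i+1})$.

*From a model to a run.* Let $y$ satisfy $a$ or some $c_i$, and let $b$ be an $a$-region with $y$ tpp $b$. By (T1), the $a$-regions strictly above $y$ form a chain. Suppose that one of them, say $e$, satisfies $e<b$. Then $y$ tpp $e$ and $e$ tpp $b$ by (R1). So $e$ and $b$ have the same colour by the axiom at $y$, and different colours by (T2). Hence $b$ is the least $a$-region strictly above $y$. We call it $\mathrm{top}(y)$.

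Now let $y$ po $y'$, where $y$ satisfies $c_i$ and $y'$ satisfies $c_{i'}$. Put $b=\mathrm{top}(y)$ and $b'=\mathrm{top}(y')$. We claim that
$$b'=b,\qquad\text{or}\qquad\mathrm{top}(b')=b,\qquad\text{or}\qquad b'=\mathrm{top}(b).$$
The regions $b,b'$ overlap, so they are comparable. By symmetry, suppose that $b'<b$, so that $\mathrm{top}(b')\le b$. Assume that $\mathrm{top}(b')<b$, and let $e$ be $b'$ or $\mathrm{top}(b')$. Since $e>y'$, the region $e$ overlaps $y$ and is not $\le y$. Since $e<\mathrm{top}(y)$, it is not above $y$. So $y$ po $e$. By (T3), both $b'$ and $\mathrm{top}(b')$ have colour $i+1$, which contradicts (T2). This proves the claim.

The three cases give $i'=i$, $i'=i+1$, and $i'=i-1$, respectively, so the residues determine which case holds. Say that $y$ stores $n$ if, among $\mathrm{top}(y),\dots,\mathrm{top}^{n+1}(y)$, only the last satisfies $z$. Then (S0)–(S2) follow.

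*From a run to a model.* Add regions $b^k_m$ for $k\in\{1,2\}$ and $m\in\mathbb Z$. Give $b^k_m$ colour $m$ for counter $k$, and let $z^k$ hold at $b^k_0$ only. The orders are as follows:

- $b^k_n<b^k_m$ if $m<n$, and $b^k_n\ll b^k_m$ if $m<n-1$;
- $y_s<b^k_m$ if $m\le n^k_s$, and $y_s\ll b^k_m$ if $m<n^k_s$.

Let $O=C$ be the reflexive and symmetric relation that contains all pairs of $b$-regions, the pairs $(y_s,y_{s+1})$, and the pairs $(y_s,b^k_m)$ with $m\le n^k_s+1$. It is upward closed because counters change by at most one in each step. Thus (R1)–(R3) hold.

Among the regions of counter $k$, the region $y_s$ is in relation tpp only to $b^k_{n^k_s}$, and in relation po only to $b^k_{n^k_s+1}$. All axioms are therefore satisfied.

### 5.2. Undecidability with po, dc, and a third relation

Indices are now taken modulo 6. We use letters $z,g$ and mutually exclusive colours $\ell_0,\dots,\ell_5$, with disjunction $\ell$. Regions that satisfy $\ell$ are called *rungs*. Put $Z=\langle\mathrm{po}\rangle z$. The axioms, under $[u]$, are:

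- **(D1)** $\ell_i\to\langle\mathrm{po}\rangle\ell_{i-1}\wedge\langle\mathrm{po}\rangle\ell_{i+1}\wedge[\mathrm{po}](\ell\to\ell_{i-1}\vee\ell_{i+1})$;
- **(D2)** $z\to\ell_0\wedge\neg g\wedge[\mathrm{po}](\ell\to[\mathrm{po}](\ell_0\to z))$;
- **(D3)** $\ell_i\wedge(z\vee g)\to\langle\mathrm{po}\rangle(\ell_{i+1}\wedge g)$;
- **(D4)** $c_i\to\langle\mathrm{po}\rangle\ell\wedge[\mathrm{po}](\ell\to\ell_i)$.

The relations dc and $r$ serve only to make the rungs overlap pairwise. For $r=\mathrm{ec}$, we add $[u](\ell\to[\mathrm{dc}]\neg\ell\wedge[\mathrm{ec}]\neg\ell)$.

For the other choices of $r$, we add the one among the following formulas that uses $r$:
$$\langle u\rangle(p\wedge\langle\mathrm{ntpp}\rangle h),\qquad\langle u\rangle(p\wedge\langle\mathrm{tpp}\rangle\langle\mathrm{tpp}\rangle h\wedge[\mathrm{tpp}]\neg h),$$
$$\langle u\rangle(h\wedge\langle\mathrm{ntppi}\rangle p),\qquad\langle u\rangle(h\wedge\langle\mathrm{tppi}\rangle\langle\mathrm{tppi}\rangle p\wedge[\mathrm{tppi}]\neg p).$$
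Each of them yields a $p$-region $v_0$ and an $h$-region $v$ with $v_0\ll v$. We also add
$$[u](h\to\langle\mathrm{dc}\rangle p)\qquad\text{and}\qquad[u](\ell\to[\mathrm{dc}]\neg p\wedge[\mathrm{po}]\neg h).$$
A rung is connected to $v_0$, so it overlaps $v$ by (R3), and it is therefore comparable with $v$. It is not $\le v$, since it is connected to a $p$-region that is disconnected from $v$. So all rungs contain $v$, and they overlap pairwise.

*From a model to a run.* By (D1), distinct rungs whose colours are not adjacent are comparable. We use the following observation repeatedly.

(†) If $e$ po $e'$ and $x$ is strictly comparable with both, then $x$ is on the same side of both.

Let $x_0$ be a $z$-region with $y_0$ po $x_0$. By (D1) and (D3), it extends to a sequence $(x_n)_{n\in\mathbb Z}$ of rungs such that $x_n$ has colour $n$, $x_n$ po $x_{n+1}$, and $g$ holds at $x_n$ for $n>0$. From (†) we obtain:

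(‡) A rung of colour $n$ is on the same side of $x_{n+2},x_{n+3},x_{n+4}$. It is also on the same side of $x_{n-2},x_{n-3},x_{n-4}$.

Say that a rung has *level* $n$ if it has colour $n$ and lies strictly between $x_{n-3}$ and $x_{n+3}$, in either direction. We prove three facts.

(a) *The rung $x_0$ has level 0.* Applying (‡) to $x_n$ and then to $x_{n+4}$, we get
$$x_n<x_{n+3}\iff x_n<x_{n+4}\iff x_{n+1}<x_{n+4}.$$
So the pairs $(x_n,x_{n+3})$ are all ordered in the same direction.

(b) *A rung $x$ of level $n\ge0$ satisfies $z$ if and only if $n=0$.* By (‡), $x$ lies strictly between $x_{n-2}$ and $x_{n+2}$. By (†), it is not strictly comparable with all of $x_{n-1},x_n,x_{n+1}$. So $x=x_n$, or $x$ partially overlaps $x_{n-1}$ or $x_{n+1}$. In each case, (D2) shows that $x$ and $x_n$ agree on $z$.

(c) *Let $y$ satisfy $c_n$ and $y'$ satisfy $c_{n'}$, where $|n-n'|\le1$ and either $y=y'$ or $y$ po $y'$. Let $x,x'$ be rungs with $y$ po $x$ and $y'$ po $x'$. If $x$ has level $n$, then $x'$ has level $n'$.*

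By (D4), $x'$ has colour $n'$. Let $e$ be $x_{n-3}$ or $x_{n+3}$. Both $x$ and $x'$ are strictly comparable with $e$, and neither $y$ nor $y'$ partially overlaps $e$. Suppose that $x<e<x'$. Then $y$ overlaps $e$ and does not contain it, so $y<e$. Hence $y'$ also overlaps $e$ and does not contain it. So $y'<e<x'$, which contradicts $y'$ po $x'$. The case $x'<e<x$ is symmetric. Thus $x'$ lies strictly between $x_{n-3}$ and $x_{n+3}$, and (‡) for colour $n'$ gives the claim.

Say that $y$ stores $n$ if all rungs that partially overlap it have level $n$. Then (S0) follows from (a) and (c), (S1) from (b), and (S2) from (c).

*From a run to a model.* Add rungs $x^k_m$ for $k\in\{1,2\}$ and $m\in\mathbb Z$. Give $x^k_m$ colour $m$, with $z^k$ true for $m=0$ and $g^k$ true for $m>0$. Add four more regions $v_0,v_1,v,v'$, with $p$ true at $v_0$ and $v'$, and $h$ true at $v$. The strict order is generated by:

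- $x^k_m<x^k_n$ for $n\ge m+2$;
- $y_s<x^k_m$ for $m>n^k_s$;
- $v_0<v_1<v<x$ for every rung $x$.

The relation $\ll$ holds only from $v_0$ to $v$ and from $v_0$ to the rungs. Let $O=C$ be the reflexive and symmetric relation that contains:

- all pairs among $v_0,v_1,v$ and the rungs;
- the pairs of $v'$ with a rung;
- the pairs $(y_s,y_{s+1})$, and the pairs $(y_s,x^k_m)$ with $m\ge n^k_s$.

It is again upward closed because counters change by at most one, and (R1)–(R3) hold. Two rungs of the same counter partially overlap exactly when they are consecutive. The region $y_s$ partially overlaps $x^k_m$ exactly when $m=n^k_s$. Finally, $v$ dc $v'$. So all axioms hold, for each choice of $r$. This completes the proof of Theorem 5.1. ∎

## 6. Conclusions

We have located the decidability border for the fragments of the modal logic of the RCC8 relations with the universal modality. One may give up po, or give up dc and tpp, or keep only po and dc. Every fragment not covered by these three options is undecidable. The case of $\mathsf L(X_1)$ shows that a rank remains useful beyond linear orders and homogeneous valuations, as long as upward witnesses can be enlarged freely.

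Our procedure for $\mathsf L(X_1)$ gives no elementary bound, and its exact complexity remains open. The decidable fragments stay decidable when the universal modality is removed, but our undecidability proofs use it, so the border may move in that setting. We have also not addressed satisfiability over finite region structures.
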